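\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\Omega_+}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Uniqueness below a universal Reynolds number for the exterior
Navier--Stokes problem in a half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body translates along a flat wall in a two-dimensional viscous fluid.
Hillairet and Wittwer showed that the stationary flow is unique, and decays
like $y^{-3/2}$, if the body is smaller than a threshold which depends on its
shape and on its distance to the wall. We prove that an absolute threshold
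suffices. The body may be any compact connected set, and it may be arbitrarily
close to the wall or arbitrarily far from it. The decay estimate is uniform as
well, with optimal growth in the distance to the wall.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the stationary flow created by a rigid body which
translates along a flat wall. Let $\Op=\{z=(x,y)\in\R^2: y>0\}$ and
$e_1=(1,0)$. By a \emph{body} we mean a compact set $K\subset\Op$ with more
than one point; no regularity is assumed. We normalize the viscosity and the
speed of the body to one. In coordinates which travel with the body, the
velocity and the pressure satisfy
\begin{equation}\label{NS}
(e_1+u)\cdot\nabla u-\Delta u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
in $\Op\setminus K$, together with
\begin{equation}\label{BC}
u|_K=-e_1,\qquad u|_{\partial\Op}=0,\qquad \lim_{|z|\to\infty}u(z)=0 .
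\end{equation}
As in \cite{HW12}, we call \eqref{NS}--\eqref{BC} Problem~1. It involves the
two lengths
\[
\varepsilon=\operatorname{diam}K,\qquad h=\operatorname{dist}(K,\partial\Op),
\]
the first of which is the Reynolds number of the body.

\medskip

Without the wall, solutions with finite Dirichlet integral go back to Leray
\cite{Leray}, and solutions with a prescribed nonzero velocity at infinity were
constructed at small Reynolds number by Finn and Smith \cite{FS}; see
\cite{Galdi} for the general theory. Korobkov and Ren \cite{KR21} proved that,
for a fixed obstacle and small Reynolds number, there is no other solution with
finite Dirichlet integral.

With the wall, slow flows were constructed by Fischer, Hsiao and Wendland
\cite{FHW}. The work closest to ours is that of Hillairet and Wittwer
\cite{HW12}, which builds on \cite{HW09}. They fix a smooth shape and a point
of $\Op$, and shrink the body to this point. They prove that, for $\varepsilon$
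below a threshold depending on the shape and on the point, there is exactly one
weak solution satisfying the energy inequality, and that it is $O(y^{-3/2})$.
Boeckle and Wittwer \cite{BW12,BW13} computed the asymptotic expansion of this
solution, and Guo, Wittwer and Zhou \cite{GWZ} treated a small body in three
dimensions. Recently Sun and Zhang \cite{SZ} showed that, if there is no body
at all, $u=0$ is the only solution with finite Dirichlet integral.

The threshold of \cite{HW12} is not a condition on the Reynolds number alone,
and the method degenerates at both ends of the range of $h$. It requires the
Dirichlet integral to be small, and hence $\varepsilon\ll h$. Near contact this
integral is large: for a horizontal segment it exceeds $\varepsilon/h$. The
method also controls the nonlinearity by Hardy's inequality at the wall, which
gives less and less information near the body as $h\to\infty$. Our main result
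covers all distances and all connected shapes at once.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon_0>0$ with the following property.
Let $K$ be a connected body with $\varepsilon\le\varepsilon_0$, at any distance
$h>0$ from the wall. Then Problem~1 has exactly one weak solution $u$. It
satisfies the energy equality, and
\begin{equation}\label{decay}
|u(x,y)|\le\frac{1+h}{(y-h)^{3/2}}\qquad\text{for }y\ge h+2 .
\end{equation}
The same holds for disconnected bodies with $\varepsilon\le\varepsilon_0$ and
$\varepsilon^2\le\varepsilon_0h$.
\end{theorem}

Weak solutions are defined in Section~\ref{sec:def}; no energy inequality is
assumed. If $K$ is smooth, then $u$ is bounded, so that Theorem~\ref{main}
contains the main theorem of \cite{HW12}. Neither the exponent $3/2$ nor the
linear growth in $h$ can be improved in \eqref{decay}; see
Theorem~\ref{far}(iii). We do not decide whether uniqueness holds for large
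bodies, or for disconnected bodies with $h<\varepsilon^2/\varepsilon_0$.

\medskip

The proof has four steps. First, we lift the boundary data by a field $a$ which
almost solves the Stokes equations and is small in $L^4$, although its
Dirichlet integral may be huge. This is the main new point. It rests on an
identity with the weight $y$, and on the fact that the Stokes flux under a
connected body always has the same sign. (Weighted identities are a known way
to treat the bilaplacian in arbitrary domains; see \cite{MM}.) Second, we show
that $u-a$ is small, using an estimate of Guillod, Korobkov and Ren \cite{GKR}
to bridge the distance from the wall to the body. Third, we study the far
field. We pass to the classical von Mises variables, in which the equations
become a small perturbation of the Oseen system, and then obtain \eqref{decay}
by duality. Fourth, we prove uniqueness by combining the energy method with an
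Oseen estimate which does not depend on $h$.

\subsection{Notation and function spaces}

We translate $K$ so that $z_0=(0,h)\in K$. Open discs are denoted by $B(z,r)$,
and $B_r=B(0,r)$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,O}$ for the norms of
$L^q(\Op)$ and $L^q(O\cap\Op)$. The letters $C$ and $c$ denote positive
\emph{absolute} constants. We set $\np=(\partial_y,-\partial_x)$,
$\cL=\partial_x-\Delta$, and
\[
((v,w))=\int_{\Op}\nabla v:\nabla w,\qquad
b(u,v,w)=\int_{\Op}[(e_1+u)\cdot\nabla v]\cdot w .
\]
Let $\cD$ be the space of divergence-free fields in $C_c^\infty(\Op)$ and $D$
its completion for $((\cdot,\cdot))$. Thus $D$ consists of the divergence-free
fields with $\nabla w\in L^2$ which vanish on the wall. We extend them by zero
to $\R^2$. They satisfy Hardy's inequality $\|w/y\|_2\le2\|\nabla w\|_2$, and
$w=\np\psi_w$ with $\psi_w(x,y)=\int_0^yw_1(x,t)\,dt$.

We say that $w\in D$ solves \eqref{NS} in an open set $O\subset\Op$ if
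$((w,\phi))+b(w,w,\phi)=0$ for all $\phi\in\cD$ supported in $O$. By the local
theory of the Stokes system \cite[Chapters IV and IX]{Galdi}, there is then a
pressure, and $(w,p)$ is smooth in $O$, up to the wall in half discs contained
in $O$. The same theory gives two standard bounds. If $w$ solves \eqref{NS} in
$B(z,1)\cap\Op$, respectively in $B(z,2)\subset\Op$, then
\begin{align}
\|w\|_{H^1(B(z,1))}\le1\quad&\Longrightarrow\quad
|w(z)|\le C\|w\|_{H^1(B(z,1))},\label{reg1}\\
\|w\|_{\infty,B(z,2)}\le1\quad&\Longrightarrow\quad
|w(z)|\le C\|w\|_{2,B(z,2)}.\label{reg2}
\end{align}

Following \cite{HW12}, we truncate fields through their stream functions. Fix
$\chi_0\in C_c^\infty(B_2)$ equal to one near $\overline{B_1}$. Let $z_*$ and
$R>0$ be such that either $z_*=0$ or $B(z_*,3R)\subset\Op$. Put
\[
Q=B(z_*,2R)\cap\Op,\quad E=\Op\setminus\overline{B(z_*,R)},\quad A=Q\cap E,
\quad \chi(z)=\chi_0\Big(\frac{z-z_*}R\Big),
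\]
\[
Tw=w-\np\big(\chi\,(\psi_w-\ell_w)\big).
\]
If $z_*=0$, we take $\ell_w=0$ and also write $T_R$ for $T$. Otherwise $\ell_w$
is the affine function for which $\psi_w-\ell_w$ and its gradient have mean
zero on $A$. The map $T:D\to D$ is linear, $Tw=w$ outside $Q$, and $Tw$ is the
constant $\np\ell_w$ in $B(z_*,R)$. Poincar\'e's inequality on $A$ and scaling
give
\begin{equation}\label{T1}
\|\nabla Tw\|_2\le C\|\nabla w\|_{2,E},\qquad
\|Tw\|_s\le C\|w\|_{s,E}\quad(s=6,\infty).
\end{equation}

\section{Weak solutions and their uniform bounds}

Call a body \emph{$\eta$-small} if $\varepsilon\le\eta$ and either $K$ is
connected or $\varepsilon^2\le\eta h$. The aim of this section is the following
result. The spaces $a_0+D_K$ and $X$ are introduced just below, and we shall
see in Section~\ref{sec:far} that every weak solution belongs to $X$.

\begin{theorem}\label{weak}
For every sufficiently small $\delta>0$ there is $\eta(\delta)\in(0,1)$ such
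that, for every $\eta(\delta)$-small body:
\begin{enumerate}
\item[(i)] Problem~1 has a weak solution;
\item[(ii)] there is $a\in a_0+D_K$, vanishing outside $B(z_0,1)$ and with
$\|a\|_4\le\delta$, such that every weak solution $u\in X$ satisfies
\[
\|\nabla(u-a)\|_2\le C\delta,\qquad |u|\le C\delta\ \text{ outside }B(z_0,2).
\]
\end{enumerate}
\end{theorem}

We first give the definitions. We then deduce the theorem from two lemmas,
which are proved at the end of the section.

\subsection{The weak formulation}\label{sec:def}

Let $\cD_K$ consist of the elements of $\cD$ which vanish near $K$, and let
$D_K$ be its closure in $D$. Fix $a_0\in\cD$ equal to $-e_1$ near $K$.

\begin{definition}
A weak solution of Problem~1 is a field $u\in a_0+D_K$ such that
\begin{equation}\label{wf}
((u,\phi))+b(u,u,\phi)=0\qquad\text{for all }\phi\in\cD_K .
\end{equation}
\end{definition}

If $\phi\in\cD$ is equal to a constant vector $e$ near $K$, the left-hand side
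of \eqref{wf} depends only on $e$. We write it as $-\Sigma\cdot e$, so that
$\Sigma$ is the force on the body. When $K$ is the closure of a smooth open
set, the weak solutions of \cite{HW12} are those which satisfy in addition
$\|\nabla u\|_2^2\le\Sigma\cdot e_1$.

Let $X$ be the space of all $w\in D$ which are bounded outside some disc and
satisfy $w\in L^6$, $w_2\in L^3$ and $\partial_xw\in L^{6/5}$. It contains the
elements of $D$ with bounded support.

\begin{lemma}\label{tri}
For $u,v,w\in X$ we have $(e_1+u)\cdot\nabla v\in L^{6/5}$ and
$b(u,v,w)=-b(u,w,v)$. If $u\in X$ is a weak solution, then \eqref{wf} holds for
all $\phi\in D_K\cap L^6$, and $\|\nabla u\|_2^2=\Sigma\cdot e_1$.
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. Let
$\zeta_n=\chi_0(x/n^2,y/n)$. The norms $\|\partial_x\zeta_n\|_{3/2}$ and
$\|\partial_y\zeta_n\|_3$ do not depend on $n$, the supports of $\nabla\zeta_n$
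go to infinity, and $v\cdot w\in L^3$. Hence
\[
b(u,v,w)+b(u,w,v)=-\lim_{n\to\infty}\int (v\cdot w)\,(e_1+u)\cdot\nabla\zeta_n=0 .
\]
Let $\phi\in D_K\cap L^6$. By \eqref{T1}, $\phi-T_R\phi\to\phi$ in $D\cap L^6$
as $R\to\infty$. If $\phi_n\in\cD_K$ tends to $\phi$ in $D$ and $K\subset B_R$,
then $\phi_n-T_R\phi_n\in\cD_K$ tends to $\phi-T_R\phi$ in $D\cap L^6$. So
$\cD_K$ is dense in $D_K\cap L^6$, and \eqref{wf} extends. (In the same way
$\cD$ is dense in $D\cap L^6$.) The choice $\phi=u-a_0$ gives the energy
equality.
\end{proof}

\subsection{Existence and a priori estimates}

The first lemma contains everything that we use about the geometry of the body.

\begin{lemma}\label{lift}
For every $\delta\in(0,1)$ there is $\eta(\delta)\in(0,1)$ such that every
$\eta(\delta)$-small body admits $a\in a_0+D_K$, vanishing outside $B(z_0,1)$,
with
\[
\|a\|_4\le\delta,\qquad
|((a,\phi))|\le\delta\|\nabla\phi\|_2\quad\text{for all }\phi\in D_K .
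\]
\end{lemma}

The second one is a Poincar\'e inequality for solutions, whose constant does
not depend on the height.

\begin{lemma}\label{local}
Let $v\in D$ and $z=(x,y)\in\Op$. If $v$ solves \eqref{NS} in
$B(z,y/2)\setminus\overline{B(z_0,1)}$, then
$\|v\|_{H^1(B(z,1))}\le C\|\nabla v\|_2$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{weak}}

Take $a$ from Lemma~\ref{lift}. Since $\|a\|_2\le2\delta$, every $v\in D$
satisfies
\begin{equation}\label{hopf}
|b(a+v,v,a)|\le\delta\big(3+\|v\|_{4,B(z_0,1)}\big)\|\nabla v\|_2 .
\end{equation}

(i) Put $\theta(v)=1/\max(1,\|v\|_{4,B(z_0,1)})$. We look for $v\in D_K$ such
that
\begin{equation}\label{mod}
((a+v,\phi))+b(a+v,v,\phi)=\theta(v)\,b(a+v,\phi,a)
\qquad\text{for all }\phi\in\cD_K .
\end{equation}
We use Galerkin's method, with finite-dimensional subspaces of $\cD_K$ which
approximate each element of $\cD_K$ in $C^1$ with supports in a fixed compact
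set. For $\phi=v\in\cD_K$, the left-hand side of \eqref{mod} minus the
right-hand side is at least $\|\nabla v\|_2(\|\nabla v\|_2-5\delta)$, by
\eqref{hopf}. Brouwer's theorem thus gives approximate solutions with
$\|\nabla v\|_2\le5\delta$. A subsequence converges weakly in $D$, and strongly
in $L^4$ on bounded sets, to a solution $v$ of \eqref{mod} with the same bound.
This field solves \eqref{NS} outside $\overline{B(z_0,1)}$. By
Lemma~\ref{local}, $\|v\|_{4,B(z_0,1)}\le C\delta\le1$. Hence $\theta(v)=1$ and
$a+v$ is a weak solution.

(ii) Let $v=u-a$. By Lemma~\ref{tri},
$\|\nabla v\|_2^2=-((a,v))+b(u,v,a)$. Then \eqref{hopf} and Lemma~\ref{local}
give $\|\nabla v\|_2\le4\delta+C\delta\|\nabla v\|_2$, so that
$\|\nabla v\|_2\le C\delta$. The pointwise bound follows from
Lemma~\ref{local} and \eqref{reg1}, applied to $v$. \qed

\subsubsection{Proof of Lemma \ref{local}}

Let $\bar v(r)$ be the mean of $v$ on $\partial B(z,r)$. We use the following
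result \cite[Theorem~7]{GKR}. If $w$ is a smooth solution of
$w\cdot\nabla w-\Delta w+\nabla p=0$, $\nabla\cdot w=0$ in the closed annulus
$O$ with center $z$ and radii $r_1<r_2$, then
\begin{equation}\label{gkr}
|\bar w(r_1)-\bar w(r_2)|\le C\Big(1+\frac1{r_1m}\Big)\|\nabla w\|_{L^2(O)},
\qquad m=\max\big(|\bar w(r_1)|,|\bar w(r_2)|\big).
\end{equation}
Estimates of this kind are applied in the half plane in \cite{KR24} and
\cite[Lemma~2.2]{SZ}.

By Poincar\'e's inequality it suffices to show that
$|\bar v(1)|\le C\|\nabla v\|_2$. For $r\ge2y$ we have
$|\bar v(r)|\le C\|\nabla v\|_2$, because $v$ vanishes on a fixed fraction of
$B(z,r)$. We also have, by the Cauchy--Schwarz inequality,
\begin{equation}\label{step}
|\bar v(r_1)|\le3|\bar v(r_2)|+C\|\nabla v\|_2
\end{equation}
whenever $r_1<r_2\le8r_1$. This settles the case $y\le4$.

If $y>4$, let $d=|z-z_0|$ and split $[1,2y]$ into $[y/4,2y]$, the interval
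$[1,y/4]\cap[d-2,d+2]$, and at most two further intervals. It remains to prove
\eqref{step} when $[r_1,r_2]$ is one of the latter. There \eqref{gkr} applies
to $w=e_1+v$, and it gives \eqref{step} if $m\ge1/2$. If $m<1/2$, then
$|\bar v(r_1)|\le3/2\le3|\bar v(r_2)|$. \qed

\subsection{Lifting of the boundary data}

\subsubsection{The Stokes flow of a body near the wall}

In this subsection $K\subset B_1$ and $R\ge4$. We equip
$\mathcal H=H^2_0(B_R\cap\Op)$ with the scalar product
$\langle\psi,\xi\rangle=\int\nabla^2\psi:\nabla^2\xi=((\np\psi,\np\xi))$. Let
$\mathcal N\subset\mathcal C$ be the closures in $\mathcal H$ of the test
functions which vanish near $K$, respectively whose gradient vanishes near $K$.
Fix a test function $\psi_0$ equal to $-y$ near $K$. Let $\psi$ be the element
of least norm in $\psi_0+\mathcal C$, so that $\psi\perp\mathcal C$, and put
$a=\np\psi\in a_0+D_K$. We also fix a smooth function $\vartheta$ equal to $0$
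on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

\begin{proposition}\label{stokes}
Let $\gamma=1$ if $K$ is connected, and $\gamma=1/h$ otherwise. Then
\[
\|a\|_4^2\le C\gamma,\qquad
|((a,\phi))|\le C(\gamma/R)^{1/2}\|\nabla\phi\|_2\quad\text{for all }\phi\in D_K .
\]
\end{proposition}

\begin{proof}
Since
$\nabla^2\xi:\nabla^2(y\xi)=y|\nabla^2\xi|^2+\partial_y|\nabla\xi|^2$, we have
\begin{equation}\label{weight}
\langle\xi,y\xi\rangle=\int y|\nabla^2\xi|^2\qquad\text{for all }\xi\in\mathcal H .
\end{equation}
Put $I=\langle\psi,y\psi\rangle=\int y|\nabla a|^2$. Sobolev's inequality for
axisymmetric functions on $\R^3$ gives $\int y|a|^6\le CI^3$. Therefore
\begin{equation}\label{L4}
\|a\|_4^4=-\int y\,\partial_y|a|^4\le4\Big(\int y|a|^6\Big)^{1/2}I^{1/2}\le CI^2 .
\end{equation}
For the first claim it thus suffices to show that $I\le C\gamma$.

\emph{Connected bodies.} For a smooth function $g$, write $\xi\sim g$ if
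$\xi-\tilde g\in\mathcal N$ for a test function $\tilde g$ equal to $g$ near
$K$. This relation is linear, it implies $y\xi\sim yg$, and it holds if
$\xi\in\mathcal H$ equals $g$ near $K$. As $K$ is connected, a function whose
gradient vanishes near $K$ is constant near $K$. So $\mathcal C$ is the set of
all $\xi$ with $\xi\sim{}$constant; this set is closed, being a one-dimensional
extension of $\mathcal N$. In particular
\[
\psi\sim\Phi-y
\]
for a number $\Phi$, which is the flux between the wall and the body in the
frame of the body.

We claim that $\Phi>0$. Let $\psi_1$ be the element of least norm with
$\psi_1\sim1$. Then $\psi_1\perp\mathcal N$, and $\psi_1\ne0$ because
$\mathcal H$ embeds in the continuous functions. Moreover $\psi_1\in\mathcal C$,
so $\psi_1\perp\psi$. Since $\psi+y\psi_1-\Phi\psi_1\in\mathcal N$, we obtain
from \eqref{weight}
\[
\Phi\,\langle\psi_1,\psi_1\rangle=\langle\psi_1,y\psi_1\rangle>0 .
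\]

Next, $y^2\chi_0\in\mathcal H$, and
$(y+\Phi)\psi+y^2\chi_0\sim(\Phi+y)(\Phi-y)+y^2=\Phi^2$. This function is
therefore orthogonal to $\psi$, that is,
\[
I+\Phi\,\langle\psi,\psi\rangle=-\langle\psi,y^2\chi_0\rangle
=\int\nabla\psi\cdot\nabla\Delta(y^2\chi_0)\le C\|a\|_4\le CI^{1/2}.
\]
As $\Phi>0$, we conclude that $I\le C$.

\emph{General bodies.} We have $(1-\chi_0)y\psi\in\mathcal N$. Hence
$I=\langle\psi,\chi_0y\psi\rangle\le C\langle\psi,\psi\rangle$ by Poincar\'e's
inequality in $B_2\cap\Op$. Comparison with $-y\chi_0\,\vartheta(y/h)$ gives
$\langle\psi,\psi\rangle\le C/h$.

\emph{The second claim.} Let $\zeta(z)=1-\chi_0(4z/R)$. Then
$\zeta^4\psi\in\mathcal N$. We expand $\langle\psi,\zeta^4\psi\rangle=0$ and use
the inequalities of Young, Poincar\'e and H\"older:
\[
\int_{|z|>R/2}|\nabla a|^2\le C\int_{B_{R/2}}
\Big(\frac{|\nabla\psi|^2}{R^2}+\frac{\psi^2}{R^4}\Big)
\le\frac C{R^2}\|a\|_{2,B_{R/2}}^2\le\frac CR\|a\|_4^2\le\frac{C\gamma}R .
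\]
For $\phi\in\cD_K$, the stream function of $\phi-T_{R/2}\phi$ lies in
$\mathcal C$. So $((a,\phi))=((a,T_{R/2}\phi))$. Since $T_{R/2}\phi$ vanishes
in $B_{R/2}$, the claim follows from \eqref{T1}.
\end{proof}

\subsubsection{Proof of Lemma \ref{lift}}

Let $\Lambda\ge3$ and suppose first that $h\ge\Lambda\varepsilon$. The field
\[
a=-\np\Big[(y-h)\Big(1-\vartheta\Big(\frac{\log(|z-z_0|/\varepsilon)}{\log\Lambda}\Big)\Big)\Big]
\]
belongs to $\cD$, equals $-e_1$ near $K$, and is supported in
$B(z_0,\Lambda\varepsilon)$. It satisfies $|a|\le C$ and
$\|\nabla a\|_2^2\le C/\log\Lambda$. We fix $\Lambda=\Lambda(\delta)$ so that
$\|\nabla a\|_2\le\delta$. The other requirements hold if $\Lambda\eta$ is
small enough.

If $h<\Lambda\varepsilon$, then $K\subset B_L$ with
$L=(\Lambda+2)\varepsilon$. We apply Proposition~\ref{stokes} to $K/L$, for
which $\gamma=1$ or $\gamma=L/h$, with $R=C\gamma/\delta^2$, and we scale back.
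The form $((\cdot,\cdot))$ is invariant under scaling, so
$|((a,\phi))|\le\delta\|\nabla\phi\|_2$ on $D_K$. Moreover
$\|a\|_4^2\le CL\gamma$, and $a$ vanishes outside the disc $B_{LR}$, which
contains $z_0$ and has radius $CL\gamma/\delta^2$. For an $\eta$-small body
$L\gamma\le(\Lambda+2)^2\eta$, and it remains to take $\eta$ small. \qed

\section{Behavior of weak solutions far from the body}\label{sec:far}

In this section we prove the following theorem, in which $|K|$ is the area of
$K$.

\begin{theorem}\label{far}
Let $u$ be a weak solution of Problem~1.
\begin{enumerate}
\item[(i)] For any body, $u\in X$ and $u(z)\to0$ as $|z|\to\infty$.
\item[(ii)] If $\delta$ is sufficiently small and $K$ is $\eta(\delta)$-small,
then
\[
|u(x,y)|\le C\delta(1+h)(y-h)^{-3/2}\qquad\text{for }y\ge h+2 .
\]
\item[(iii)] If in addition $h\ge6$, then
\[
\liminf_{Y\to\infty}\,Y^{3/2}\sup_{B((0,Y),1)}|u|\ \ge\ c|K|h-Ch^{3/4}.
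\]
\end{enumerate}
\end{theorem}

We first replace the body by a source term. Then we prove summability
properties for the resulting problem, which give (i). Parts (ii) and (iii) are
obtained by testing against solutions of the adjoint Oseen system.

\subsection{Replacing the body by a source term}

\begin{lemma}\label{trunc}
Let $w\in D$ and $p$ be smooth in $\overline E$, with $\cL w+\nabla p=F$ there.
Let $p_A$ be the mean of $p$ on $A$. Then $Tw$ and $P=(1-\chi)(p-p_A)$ are
smooth in $\overline{\Op}$, and $\cL Tw+\nabla P=(1-\chi)F+g$, where $g$ is
supported in $\overline A$ and
\[
\|g\|_2\le C_R\big(\|\nabla w\|_{2,A}+\|F\|_{6/5,A}\big).
\]
\end{lemma}

\begin{proof}
With $\varphi=\psi_w-\ell_w$ we have
$Tw=\np\ell_w+(1-\chi)\np\varphi-\varphi\np\chi$, and $\cL$ annihilates the
constant $\np\ell_w$. Hence $g$ is supported in $\overline A$, and
$|g|\le C_R(|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|+|p-p_A|)$. We use
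Poincar\'e's inequality for $\varphi$. For the pressure we use Ne\v cas'
inequality $\|p-p_A\|_{2,A}\le C_R\|\nabla p\|_{H^{-1}(A)}$ and the embedding
$L^{6/5}(A)\subset H^{-1}(A)$.
\end{proof}

In particular, if $u$ is a weak solution and $K\subset B(z_*,R)$, then
$U=Tu\in D$ is a smooth solution in $\overline{\Op}$ of
\begin{equation}\label{P2}
\cL U+U\cdot\nabla U+\nabla P=f ,
\end{equation}
which we call Problem~2. The source term
$f=g+U\cdot\nabla U-(1-\chi)u\cdot\nabla u$ is supported in $\overline A$, and
\begin{equation}\label{fbound}
\|f\|_2\le C_R(1+\|u\|_{\infty,E})\|\nabla u\|_{2,E}.
\end{equation}

\subsection{The Oseen system in the half plane}

Put $[v]_q=\|\partial_xv\|_q+\|\nabla^2v\|_q$. We say that $v\in D$ solves the
Oseen system with source $g$ if
$((v,\phi))+\int\partial_xv\cdot\phi=\int g\cdot\phi$ for all $\phi\in\cD$.

\begin{proposition}\label{oseen}
There is a linear operator $S$, defined on $L^2$, such that
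$\|Sg\|_q\le C_q\|g\|_q$ for $1<q<\infty$, and such that
$(\partial_xv,\nabla^2v)=Sg$ whenever $v\in D$ solves the Oseen system with
source $g\in L^2$.
\end{proposition}

\begin{proof}
Let $\mathbb P$ be the Helmholtz projection and $\mathbb A$ the Stokes operator
of $\Op$. We use two known facts, valid for $1<q<\infty$ \cite{Ukai,BM,GiS}.
First, $\|e^{-t\mathbb A}\mathbb Pg\|_q\le C_q\|g\|_q$ for all $t\ge0$. Second,
$Z(t)=\int_0^te^{-(t-s)\mathbb A}\mathbb PF(s)\,ds$ satisfies
\begin{equation}\label{maxreg}
\|\partial_tZ\|+\|\nabla^2Z\|\le C_q\|F\|
\qquad\text{in the norm of }L^q((0,\infty)\times\Op).
\end{equation}

Let $\lambda>0$ and $g\in L^2\cap L^q$. The unique solution in $D\cap L^2$ of
$(\lambda+\partial_x+\mathbb A)v=\mathbb Pg$ is
\[
v_\lambda(x,y)=\int_0^\infty e^{-\lambda t}(e^{-t\mathbb A}\mathbb Pg)(x-t,y)\,dt ,
\]
so $\lambda\|v_\lambda\|_q\le C_q\|g\|_q$. Fix $0\ne\zeta\in C_c^\infty(0,1)$.
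We apply \eqref{maxreg} to $Z=\zeta(t/\tau)v_\lambda(x+t,y)$, for which
\[
F=\big[\zeta(t/\tau)(g-\lambda v_\lambda)+\tau^{-1}\zeta'(t/\tau)v_\lambda\big](x+t,y).
\]
Dividing by $\tau^{1/q}$ and letting $\tau\to\infty$, we find
$[v_\lambda]_q\le C_q\|g\|_q$. Let $S$ be a weak limit, along a sequence
$\lambda\to0$, of the operators
$S_\lambda g=(\partial_xv_\lambda,\nabla^2v_\lambda)$ on $L^2$. It inherits
these bounds.

Let now $v\in D$ solve the Oseen system with source $g\in L^2$. Apply to $v$
and $g$ the Fourier multiplier in $x$ with a real even symbol
$\beta\in C_c^\infty(\R\setminus\{0\})$, and call the results $v^\beta$ and
$g^\beta$. Then $v^\beta\in D\cap L^2$, because $\partial_xv\in L^2$. Hence
$(\partial_xv^\beta,\nabla^2v^\beta)=S_\lambda(g^\beta+\lambda v^\beta)$ for
every $\lambda>0$. We let first $\lambda\to0$, and then $\beta\to1$ boundedly.
\end{proof}

The next embeddings are of a familiar type. The gain for the second component
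is the one exploited by Galdi and Sohr \cite{GS} in exterior domains.

\begin{lemma}\label{emb}
Let $v\in D$ with $[v]_q<\infty$, where $q>1$. Then
\begin{align*}
\|v_2\|_{2q/(2-q)}&\le C_q[v]_q\quad(q<2),&
\|\partial_yv\|_{3q/(3-q)}&\le C_q[v]_q\quad(q<3),\\
\|v\|_{3q/(3-2q)}&\le C_q[v]_q\quad(q<\tfrac32),&
|v(x,y)|&\le C_q\,y^{2-3/q}[v]_q\quad(\tfrac32<q<3).
\end{align*}
\end{lemma}

\begin{proof}
The first bound is Sobolev's inequality, since
$\nabla v_2=(\partial_xv_2,-\partial_xv_1)$ and $v_2$ vanishes for $y\le0$. For
the others, extend $v$ as an odd function of $y$ and put
$g=(\partial_x-\partial_y^2)v\in L^q(\R^2)$. Let $\Gamma$ be the heat kernel
with $x$ as time. Then $\Gamma\in L^{3,\infty}(\R^2)$ and
$\partial_y\Gamma\in L^{3/2,\infty}(\R^2)$. The function
$\partial_yv-\partial_y\Gamma*g$ is a tempered solution of the heat equation on
$\R^2$, hence a polynomial. It lies in $L^2+L^{3q/(3-q)}$ by the weak Young
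inequality, so it vanishes. This gives the second bound. As $v$ is odd,
$v=\Gamma*g$ for $q<3/2$, which gives the third. Finally,
$v(x,y)=\frac12\int_{-y}^y\partial_yv(x,t)\,dt$ is bounded by
$\|\Gamma(\cdot,\cdot+y)-\Gamma(\cdot,\cdot-y)\|_{L^{q'}}\|g\|_{L^q}$. The first
factor is finite for $3/2<q<3$, and it equals $C_qy^{2-3/q}$ by scaling.
\end{proof}

\subsection{Summability of solutions for Problem 2}

The term $U_2\partial_yU$ in \eqref{P2} is not known beforehand to lie in any
$L^q$ with $q<2$. It disappears if the stream function is used as a coordinate.

\begin{proposition}\label{mises}
There is an absolute constant $\delta_1>0$ with the following property. Let
$(U,P)$ be a smooth solution of \eqref{P2} in $\overline{\Op}$, with $U\in D$,
$\|U\|_\infty\le\delta_1$ and
$\sigma:=\|\nabla U\|_2+\|f\|_{12/11}+\|f\|_2<\infty$. Then
\[
[U]_q\le C\sigma(1+\sigma)^2\qquad\text{for }12/11\le q\le2 .
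\]
\end{proposition}

\begin{proof}
Proposition~\ref{oseen} gives $[U]_2\le C\|f-U\cdot\nabla U\|_2\le C\sigma$.
Hence $\|\nabla U\|_r\le C\sigma$ for $2\le r\le4$. By interpolation it remains
to treat $q=12/11$.

For $\delta_1\le1/2$, the map $\Theta(x,y)=(x,s)$, $s=y+\psi_U(x,y)$, is a
diffeomorphism of $\overline{\Op}$, with $|\nabla\Theta-\mathrm{Id}|\le C|U|$
and $|\nabla^2\Theta|\le C|\nabla U|$. Write its inverse as $y=Y(x,s)$, so that
$Y_s=1/(1+U_1)$ and $Y_x=U_2/(1+U_1)$. The field
\[
v(x,s)=\frac U{1+U_1}\circ\Theta^{-1}=(1-Y_s,\,Y_x)
\]
is divergence-free in the variables $(x,s)$ and vanishes for $s=0$. We have
$U=J(v)\circ\Theta$, where $J(v)=v/(1-v_1)$ and $J'(v)=\mathrm{Id}+O(|v|)$.
Below, $v$ is differentiated with respect to $(x,s)$, and functions are
compared at corresponding points. The chain rule and the identity
$(e_1+U)\cdot\nabla s=0$ give $|\nabla v|\le C|\nabla U|$ and
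\begin{gather}
(e_1+U)\cdot\nabla U=(1+U_1)J'(v)\,\partial_xv,\qquad
\partial_xU=J'(v)(\partial_xv-U_2\partial_sv),\label{ch1}\\
|\nabla^2U-\nabla^2v|\le C|U||\nabla^2v|+C|\nabla U|^2 .\label{ch2}
\end{gather}
In particular $v\in D$ and, for small $\delta_1$,
$Z:=(\partial_xv,\nabla^2v)\in L^2$.

We insert these relations in \eqref{P2} and multiply by the inverse transpose
of $\nabla\Theta$, which turns $\nabla P$ into the gradient of
$P\circ\Theta^{-1}$. The result is that $v$ solves the Oseen system with source
$\mathcal MZ+g$, where $\mathcal M$ is a matrix-valued function and
\[
|\mathcal M|\le C\delta_1,\qquad |g|\le C(|f|+|\nabla U|^2).
\]
Thus $\|g\|_q+\|g\|_2\le C\sigma(1+\sigma)$, and $Z=S\mathcal MZ+Sg$. For small
$\delta_1$ the operator $S\mathcal M$ has norm at most $1/2$ both in $L^2$ and
in $L^q$. So $Z=\sum_{n\ge0}(S\mathcal M)^nSg$, and
$[v]_q\le C\sigma(1+\sigma)$. By \eqref{ch1}, \eqref{ch2} and Lemma~\ref{emb},
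\[
[U]_q\le C\big([v]_q+\|v_2\|_{12/5}\|\nabla U\|_2+\|\nabla U\|_{2q}^2\big)
\le C\sigma(1+\sigma)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}(i)]
Let $K\subset B_R$ and $|z|\ge4R+2$. Then $T_Ru=u$ in $B(z,y/2)\cup B(z,1)$.
Lemma~\ref{local} and \eqref{T1} give
$\|u\|_{H^1(B(z,1))}\le C\|\nabla u\|_{2,\R^2\setminus B_R}$. By \eqref{reg1},
$u\to0$ at infinity. For large $R$, Proposition~\ref{mises} therefore applies
to $T_Ru$, and Lemma~\ref{emb} with $q=6/5$ shows that $T_Ru\in X$. Hence
$u\in X$.
\end{proof}

\emph{For the rest of the paper}, $\delta$ is small, $K$ is
$\eta(\delta)$-small, and $T$ is the truncation with
\[
(z_*,R)=(z_0,2)\ \text{ if }h\ge6,\qquad (z_*,R)=(0,8)\ \text{ if }h<6 .
\]
In both cases $B(z_0,2)\subset B(z_*,R)$ and $Q\subset\{y<h+16\}$. Let $u$ be
any weak solution and $U=Tu$. Since $u\in X$, Theorem~\ref{weak}(ii) applies.
Together with \eqref{T1}, \eqref{fbound}, Proposition~\ref{mises} and
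Lemma~\ref{emb}, it yields
\begin{equation}\label{small}
\begin{split}
\|f\|_2+\|\nabla U\|_2+[U]_{6/5}+[U]_{3/2}&\le C\delta,\\
\|U\|_4+\|U\|_6+\|U\|_\infty+\|U_2\|_{12/5}+\|U_2\|_3&\le C\delta .
\end{split}
\end{equation}

\subsection{Pointwise bounds}

Let $\rho\in C_c^\infty(\Op)$ be a vector field. Galerkin's method and Hardy's
inequality give a weak solution $V\in D$ of the adjoint system
$-\partial_xV-\Delta V+\nabla\pi=\rho$. After a reflection in $x$,
Proposition~\ref{oseen} shows that $[V]_q\le C_q\|\rho\|_q$ for $1<q<\infty$.
In particular $V\in X$. We test this system with $U$ and \eqref{P2} with $V$,
as in Lemma~\ref{tri}, and get
\begin{equation}\label{dual}
\int\rho\cdot U=\int f\cdot V+\int(U\cdot\nabla V)\cdot U .
\end{equation}
We need two lemmas, whose proofs are postponed.

\begin{lemma}\label{Lp}
We have $\|U\|_2\le C\delta(1+h)^{1/2}$ and
$\|U\|_{12/7}\le C\delta(1+h)^{3/4}$.
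\end{lemma}

\begin{lemma}\label{kernel}
(i) If $\rho$ is supported in $\{y\ge Y\}$, then
\[
|\nabla V(x,y)|\le C(Y-y)^{-3/2}\|\rho\|_1\qquad\text{for }y\le Y-1 .
\]
(ii) Let $\rho=\rho_0(x,y-Y)e_1$, where $\rho_0\in C_c^\infty(B_1)$ is
nonnegative with integral one. Then
$Y^{3/2}\nabla V\to-(8\pi)^{-1/2}\nabla(ye_1)$ pointwise as $Y\to\infty$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{far}(ii) and (iii)}

If $\rho$ is supported in a disc of radius $2$, Lemma~\ref{emb} gives
$\|\partial_xV\|_{6/5}+\|\partial_yV\|_{12/7}\le C\|\rho\|_2$. Hence, for every
open set $O\subset\Op$,
\begin{equation}\label{near}
\Big|\int_O(U\cdot\nabla V)\cdot U\Big|\le
C\|\rho\|_2\|U\|_{\infty,O}\big(\|U\|_{6,O}+\|U_2\|_{12/5,O}\big).
\end{equation}

(ii) Put $M(t)=\sup_{y\ge h+t}|U|$. Let $t\ge16$, let $z$ have height at least
$h+2t$, and let $\rho\in C_c^\infty(B(z,2))$ with $\|\rho\|_2\le1$. By
Lemma~\ref{kernel}, $|\nabla V|\le Ct^{-3/2}$ in $\{y\le h+t\}$. Since $V$
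vanishes on the wall, $|V|\le C(1+h)t^{-3/2}$ on the support of $f$. In the
last integral of \eqref{dual} we use Lemma~\ref{Lp} for $y\le h+t$, and
\eqref{near} for $y>h+t$. Taking the supremum over $\rho$ and applying
\eqref{reg2}, we get
\[
M(2t)\le C\delta\big((1+h)t^{-3/2}+M(t)\big).
\]
We may assume that $C\delta\le1/4<2^{-3/2}$. As $M(16)\le C\delta$, iteration
gives $M(t)\le C\delta(1+h)t^{-3/2}$ for $t\ge16$. For $y\ge h+16$ we have
$u=U$, and for $h+2\le y\le h+16$ we have $|u|\le C\delta$ by
Theorem~\ref{weak}. This proves (ii).

(iii) Take $\rho$ as in Lemma~\ref{kernel}(ii). By \eqref{near} and (ii), the
region $y>Y/2$ contributes $o(Y^{-3/2})$ to \eqref{dual}. In the region
$y\le Y/2$ the function $Y^{3/2}\nabla V$ is uniformly bounded, and $U\in L^2$.
By dominated convergence,
\[
\lim_{Y\to\infty}Y^{3/2}\int\rho\cdot U
=-(8\pi)^{-1/2}\Big(\int yf_1+\int U_1U_2\Big).
\]
Here $|\int U_1U_2|\le\|U\|_{12/7}\|U_2\|_{12/5}\le Ch^{3/4}$ and
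$|\int(y-h)f_1|\le C$. Let $\phi\in\cD$ be equal to $e_1$ near $\overline Q$.
Since $U=u$ on the support of $\nabla\phi$, Lemma~\ref{tri} gives
\[
\int f_1=((U,\phi))-b(U,\phi,U)=((u,\phi))-b(u,\phi,u)
=-\Sigma\cdot e_1=-\|\nabla u\|_2^2 .
\]
Finally, $|K|\le\|u\|_{2,B(z_0,1)}^2\le C\|\nabla u\|_2^2$ by
Lemma~\ref{local}. So the limit is at least $c|K|h-Ch^{3/4}$. \qed

\subsubsection{Proof of Lemma \ref{Lp}}

Let $3/2<p<\infty$, $\|\rho\|_{p'}\le1$ and $1/r=1/p'-1/3$. By Lemma~\ref{emb},
$\|\partial_xV\|_{p'}+\|\partial_yV\|_r\le C_p$. Let $F_p$ be the supremum of
$|\int f\cdot V|$ over all such $\rho$. It is finite, because
$\|V\|_{r,Q}\le(h+16)\|\partial_yV\|_r$. From \eqref{dual} we get
\begin{equation}\label{boot}
\|U\|_p\le F_p+C_p\big(\||U|^2\|_p+\|U_2U\|_{r'}\big),\qquad
\frac1{r'}=\frac1p+\frac13 .
\end{equation}
Suppose that $p\le3$ and $U\in L^{\tilde p}$, where $1/\tilde p=1/p-1/12$. Then
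the right-hand side is finite, since $U_2\in L^{12/5}$, $U\in L^\infty$ and
$\tilde p\le2p$. Starting from $U\in L^4$, we obtain successively that
$U\in L^p$ for $p=3$, $12/5$, $2$ and $12/7$.

For the last two exponents, the bracket in \eqref{boot} is at most
$(\|U\|_\infty+\|U_2\|_3)\|U\|_p\le C\delta\|U\|_p$, and it can be absorbed.
The last bound of Lemma~\ref{emb}, with $q=p'$, gives
$F_p\le C\delta(1+h)^{3/p-1}$. \qed

\subsubsection{Proof of Lemma \ref{kernel}}

As in \cite{HW09}, we use the Fourier transform in $x$, defined by
$\hat w(k,y)=\int e^{-ikx}w\,dx$. Let $\psi=\psi_V$ and
$\kappa=(k^2-ik)^{1/2}$, so that
$\operatorname{Re}\kappa\ge\max(|k|,(|k|/2)^{1/2})$. For almost every $k$, the
function $\hat\psi(k,\cdot)$ is the unique solution in $H^2_0(0,\infty)$ of
\[
(\partial_y^2-k^2)(\partial_y^2-\kappa^2)\hat\psi
=ik\hat\rho_2-\partial_y\hat\rho_1 .
\]
Therefore
$\hat\psi(k,y)=\int_0^\infty[\partial_tG(y,t)\,\hat\rho_1(k,t)
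+ikG(y,t)\,\hat\rho_2(k,t)]\,dt$, where $G=G_0+G_1$ and
\[
G_0=\frac{g_{|k|}-g_\kappa}{\kappa^2-k^2},\qquad
g_\lambda(y,t)=\frac{e^{-\lambda|t-y|}-e^{-\lambda(t+y)}}{2\lambda},
\]
\[
G_1=-\frac{m(y)m(t)}{\kappa+|k|},\qquad
m(y)=\frac{e^{-|k|y}-e^{-\kappa y}}{\kappa-|k|}.
\]
Indeed, $G_0$ is the Green function for the conditions
$\hat\psi=\partial_y^2\hat\psi=0$ at $y=0$, and
$\partial_yG_0(0,t)=m(t)/(\kappa+|k|)$. The function $m$ solves the homogeneous
equation with $m(0)=0$ and $m'(0)=1$.

(i) For $0\le n\le2$ and $0\le j\le1$, put
$\partial^{n,j}=|k|^{3-n-j}\partial_y^n\partial_t^j$. It suffices to show that
$\int|\partial^{n,j}G|\,dk\le C\tau^{-3/2}$ when $\tau=t-y\ge1$. For $|k|\ge1$
we have $|\kappa|\le2|k|$ and $|\kappa-|k||\ge1/3$. Hence
$|\partial^{n,j}G|\le Ck^2e^{-|k|\tau}$, and this range contributes at most
$Ce^{-\tau/2}$. For $|k|\le1$, the numbers $|\kappa|$, $|\kappa+|k||$ and
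$|\kappa-|k||$ are comparable to $|k|^{1/2}$. Hence
\begin{gather*}
|\partial^{n,j}G_0|\le C\big(|k|e^{-|k|\tau}+e^{-c|k|^{1/2}\tau}\big),\\
\frac{|k|^{2-n}|m^{(n)}(y)|}{|\kappa+|k||}\le C|k|^{1-n/2},\qquad
|k|^{1-j}|m^{(j)}(t)|\le C\big(|k|^{1/2}e^{-|k|t}+e^{-c|k|^{1/2}t}\big).
\end{gather*}
Since $t\ge\tau$, integration in $k$ gives (i).

(ii) By the same bounds, all contributions to $\nabla V$ at a fixed point are
$O(Y^{-2})$, with one exception. It is the part of
$\partial_y^2\partial_tG_1$ which contains $e^{-|k|t}$. This part enters only
$\partial_yV_1=\partial_y^2\psi$, and it contributes
\[
\frac1{2\pi}\int_{|k|\le1}\int_0^\infty e^{ikx}\,\frac{m''(y)}{\kappa+|k|}\,
\frac{|k|e^{-|k|t}}{\kappa-|k|}\,\hat\rho_0(k,t-Y)\,dt\,dk .
\]
We substitute $k=\xi/Y$ and note that $m''(y)/(\kappa+|k|)\to-1$. By dominated
convergence, $Y^{3/2}$ times this expression tends to
\[
-\frac1{2\pi}\int_\R\frac{|\xi|e^{-|\xi|}}{(-i\xi)^{1/2}}\,d\xi=-(8\pi)^{-1/2}.
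\]
This proves (ii). \qed

\section{Uniqueness for Problem 1}

It remains to compare two solutions. The energy method alone does not suffice,
because the Dirichlet integral of an arbitrary field does not control it
uniformly in $K$ and $h$. For the difference of two solutions, the Oseen
estimate supplies this control.

\begin{theorem}\label{uniq}
If $\delta$ is sufficiently small and $K$ is $\eta(\delta)$-small, then
Problem~1 has at most one weak solution.
\end{theorem}

\begin{proof}
Let $u$ and $u'$ be weak solutions with pressures $p$ and $p'$. Both $U=Tu$ and
$U'=Tu'$ satisfy \eqref{small}. Put $w=u-u'\in D_K\cap X$, $W=Tw=U-U'$ and
$N=[W]_{6/5}<\infty$. By Lemma~\ref{emb},
\[
\|W\|_6+\|W_2\|_3+\|\partial_yW\|_2\le CN .
\]
Since $w=W$ outside $Q$, Poincar\'e's inequality in $B(z_*,3R)\cap\Op$ gives
\begin{equation}\label{u1}
\|w\|_{4,Q}\le C(\|\nabla w\|_2+N).
\end{equation}

In $E$ we have $\cL w+\nabla(p-p')=F$, where
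$F=-w\cdot\nabla u-u'\cdot\nabla w\in L^2(E)$. In $O=\Op\setminus\overline Q$,
H\"older's inequality and \eqref{small} yield
\begin{align}
\|w\cdot\nabla u\|_{6/5,O}&\le\|W\|_6\|\partial_xU\|_{3/2}
+\|W_2\|_3\|\partial_yU\|_2\le C\delta N,\label{u2}\\
\|u'\cdot\nabla w\|_{6/5,O}&\le\|U'\|_\infty\|\partial_xW\|_{6/5}
+\|U_2'\|_3\|\partial_yW\|_2\le C\delta N.\notag
\end{align}
By Theorem~\ref{weak}(ii) we also have
$\|F\|_{6/5,A}\le C\delta(\|\nabla w\|_2+\|w\|_{4,Q})$. Lemma~\ref{trunc},
Proposition~\ref{oseen} and \eqref{u1} now give
$N\le C\|\nabla w\|_2+C\delta N$. For small $\delta$ we conclude that
\begin{equation}\label{u3}
N+\|w\|_{4,Q}\le C\|\nabla w\|_2 .
\end{equation}

By Lemma~\ref{tri} we may test both equations with $w$, and $b(u',w,w)=0$. We
write $u=a+(u-a)$ in $Q$ and integrate by parts in the term containing $a$:
\begin{align*}
\|\nabla w\|_2^2&=-\int_{\Op}(w\cdot\nabla u)\cdot w\\
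&=\int_Q(w\cdot\nabla w)\cdot a-\int_Q\big(w\cdot\nabla(u-a)\big)\cdot w
-\int_O(w\cdot\nabla u)\cdot w .
\end{align*}
By Theorem~\ref{weak}(ii), \eqref{u2} and \eqref{u3}, the right-hand side is at
most
\[
\delta\|w\|_{4,Q}\|\nabla w\|_2+C\delta\|w\|_{4,Q}^2+C\delta N^2
\le C\delta\|\nabla w\|_2^2 .
\]
Hence $w=0$ as soon as $C\delta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All the smallness conditions imposed on $\delta$ are absolute. Fix a $\delta$
which satisfies them, and for which $C\delta\le1$ in Theorem~\ref{far}(ii). Put
$\varepsilon_0=\eta(\delta)$. Existence is Theorem~\ref{weak}(i) and uniqueness
is Theorem~\ref{uniq}. The condition at infinity and \eqref{decay} follow from
Theorem~\ref{far}, and the energy equality from Lemma~\ref{tri}.
\end{proof}

\end{document}
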